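\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\G}{\Gamma}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A vanishing theorem for $\mu$-invariants]{A vanishing theorem for $\mu$-invariants of Abelian varieties over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

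\begin{abstract}
We prove the analogue of Greenberg's $\mu=0$ conjecture for ordinary elliptic curves over a global function field of characteristic $p$, in two settings: 1) the cyclotomic $\Zp^\infty$-extension, 2) a dense open set of its $\Zp$-subextensions. The $\mu$-invariant is computed on the whole isogeny class in terms of Faltings heights. The results also hold for Abelian varieties whose geometric $p$-torsion is multiplicity free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\mathbb Q$ which is ordinary at a prime $p$. Greenberg conjectured (\cite{Gr} Conj. 1.11) that, after replacing $E$ by an isogenous curve, the Selmer group over the cyclotomic $\Zp$-extension has $\mu$-invariant zero. In other words, the $p$-Selmer groups should remain bounded along the tower. This is the counterpart for elliptic curves of the Ferrero--Washington theorem. Our purpose is to prove the corresponding statement in characteristic $p$, together with a formula for $\mu$.

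Let $C$ be a smooth projective geometrically connected curve over a finite field $\Fq$ of any characteristic $p$, and let $K$ be its function field. Fix a place $v$ and a finite, possibly empty, set $\Sigma$ of other places. We call \emph{cyclotomic extension} the compositum $L$ of the $\Zp$-extensions of $K$ which are unramified outside $v$ and split completely at $\Sigma$. For $K=\Fq(t)$ and $\Sigma=\{\infty\}$, this is the $\Zp^\infty$-extension contained in the field of Carlitz $v$-power torsion points. Two $\Zp$-extensions in $L$ are regarded as close if they share a high layer. We say that a property holds for \emph{general} $K_\infty\subset L$ if it holds on a dense open set of them.

Consider an Abelian variety $A/K$ satisfying the following conditions.
\begin{itemize}
\item[(a)] $A$ is \emph{ordinary at $v$}: the identity component of its reduction is an extension of an ordinary Abelian variety by a torus.
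\item[(b)] The Galois module $A[p](\overline K)$ is \emph{multiplicity free}: its Jordan--H\"older factors are pairwise non isomorphic.
\item[(c)] If $\dim A>1$, then $A$ is semi-stable at the places of $\Sigma$.
\end{itemize}
For an elliptic curve only (a) is a restriction. Let $\omega_A$ be the Hodge line bundle of the N\'eron model and let $c_w(A)$ be the Tamagawa number at $w$. We set
$$h(A):=[\Fq:\Fp]\deg\omega_A-\sum_{w\in\Sigma}\mathrm{ord}_p\,c_w(A).$$
This is the Faltings height with a correction at $\Sigma$. It has a minimum $h_{min}$ on the $K$-isogeny class of $A$ (Lem. \ref{lemmin}). Selmer groups are defined by flat cohomology.

\begin{thm}\label{thmA} (Sect. \ref{secproofs}) For every $m\ge1$,
$$\lim_{F}\frac{\log_p\#\Sel_{p^m}(A/F)}{[F:K]}=h(A)-\min_{H\subset A[p^m]}h(A/H).$$
Here $F$ runs through the directed set of finite subextensions of $L/K$ and $H$ through the subgroup schemes defined over $K$. For large $m$ this limit, which is the $\mu$-invariant of $A$ over $L$, is therefore
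$$\mu(A/L)=h(A)-h_{min}.$$
\end{thm}

Write $X(A/K_\infty)$ for the Pontryagin dual of $\Sel_{p^\infty}(A/K_\infty)$.

\begin{thm}\label{thmB} (Sect. \ref{secproofs}) For general $K_\infty\subset L$, the Iwasawa module $X(A/K_\infty)$ is finitely generated and torsion, with $\mu$-invariant $h(A)-h_{min}$. In particular, it is finitely generated over $\Zp$ if and only if $A$ has minimal height in its isogeny class.
\end{thm}

For instance, let $E$ be a semi-stable non isotrivial elliptic curve satisfying (a), with good reduction at $\Sigma$. If $\Delta_E$ is its minimal discriminant and $p^n$ is the inseparability degree of its $j$-invariant, then
\begin{equation}\label{eqexample}
\mu(E/L)=(1-p^{-n})\,[\Fq:\Fp]\,\frac{\deg\Delta_E}{12}.
\end{equation}
Thm. \ref{thmB} also implies that the rank of $A$ is bounded in a general tower and that $L(A,\chi,1)\ne0$ for almost all its characters (Cor. \ref{corBSD}). It gives the $\mathfrak M_H(G)$ property of non commutative Iwasawa theory above such a tower (Cor. \ref{corMHG}).

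\subsection{} The best understood tower in characteristic $p$ is the constant one. The methods of Kato and Trihan \cite{KT} apply to it, and Trihan and Vauclair refined their comparison of flat and syntomic cohomology in \cite{TV} with a view to non commutative Iwasawa theory. Greenberg's statement is false for this tower. Its $\mu$-invariant measures the dimension of the Tate--Shafarevich group scheme (\cite{Ul}, \cite{LLSTT}). This dimension is positive on the whole isogeny class of $y^2=x(x+1)(x+t^4)$ when $p\equiv3\bmod 4$, the associated K3 surface being supersingular. There are also ramified $\Zp$-extensions over which the Selmer group is not cotorsion \cite{LLTT}. Some $\Zp$-extensions must therefore be excluded in a statement like Thm. \ref{thmB}.

For ramified towers, control theorems are due to Bandini and Longhi \cite{BL} and to Tan \cite{Ta1}. Tan has constructed $p$-adic $L$-functions for ordinary elliptic curves \cite{Ta2}. Tan, Trihan and Tsoi prove the main conjecture in the semi-stable case under a hypothesis on $\mu$-invariants \cite{TTT}. The closest precedent for our results is the analogue of the Ferrero--Washington theorem for the Carlitz tower, due to Angl\`es, Bandini, Bars and Longhi \cite{ABBL}. They work with Stickelberger series. We use no $L$-function and argue on the flat side only.

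The difficulty is to bound Selmer groups from above, since the formula of Cassels only gives lower bounds. We show that the mod $p$ height of two universal norms is represented by an algebraic element whose conjugates can be computed. Class field theory leaves only finitely many possibilities for its coefficients. This forces the first universal norm to come from a smaller subgroup scheme.

\subsection{} The text is arranged as follows.

\smallskip
\ref{secI}. \emph{Preliminaries part I: the cyclotomic extension}. We describe $\Gal(L/K)$ and relate the rank of a module over its mod $p$ group algebra to the growth of coinvariants.

\smallskip
\ref{secII}. \emph{Preliminaries part II: Selmer groups of isogenies}. We establish the formula of Cassels for possibly inseparable isogenies (Prop. \ref{propcassels}). We then rigidify the Selmer groups at $v$, so that they satisfy Galois descent exactly.

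\smallskip
\ref{secdev}. \emph{D\'evissage of universal norms}. This section contains the main argument. If an isogeny and its dual both have non zero universal norms, then so does a proper subgroup of the kernel (Prop. \ref{propdev}).

\smallskip
\ref{secvan}. \emph{The vanishing theorem}. We deduce that an isogeny has small Selmer groups if no subgroup of its kernel lowers the height (Thm. \ref{thmvan}). The two theorems above follow.

\subsection{} We have not been able to remove condition (b), and we do not know whether the results hold without it. It is used only through Lem. \ref{lemMF}. We do not describe the exceptional $\Zp$-extensions, and we prove nothing about the finiteness of $\Sha(A/K)$ itself.

\subsection{} Several ingredients are classical. The variation of $\mu$ under isogeny over number fields is due to Schneider \cite{Sc2} and Perrin-Riou \cite{PR}, and the curve of minimal height was singled out by Stevens \cite{St}. The triviality of heights on universal norms comes from \cite{Sc1} and \cite{MT}. The fact that a local $p$-th power is a global one underlies the function field Leopoldt theorem \cite{Ki}. The specialization argument of Lem. \ref{lemOmega} follows Monsky \cite{Mo}.

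\section{Preliminaries part I: the cyclotomic extension}\label{secI}

\subsection{Class field theory} Set $\G=\Gal(L/K)$. Since $K_v/K$ is separable, an element of $K$ which is a $p$-th power in $K_v$ is a $p$-th power in $K$.

\begin{lem}\label{lemCFT}
\begin{enumerate}
\item We have $\G\simeq\Zp^{\mathbb N}$, and the reciprocity map $K_v^\times/p\to\G/p$ has finite kernel.
\item Every place outside $\Sigma$ has an infinite decomposition group in $\G$.
\end{enumerate}
\end{lem}

\begin{proof} (i) Let $\Pi$ be the Galois group of the maximal Abelian pro-$p$ extension of $K$ unramified outside $v$. It is an extension of $\Pic(C)\otimes\Zp$ by the group $O_v^{(1)}\simeq\Zp^{\mathbb N}$ of principal units. Its torsion is thus finite, with quotient isomorphic to $\Zp^{\mathbb N}$. The kernel of $\Pi\to\G$ is the saturation of the span of the Frobenius elements at $\Sigma$, so it is finitely generated over $\Zp$. Both assertions follow.

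(ii) The case of $v$ follows from (i). For the other places it suffices to show that their Frobenius elements are $\Zp$-independent in $\Pi$. Let $Y$ be the group of units outside a finite set of places not containing $v$, modulo constants. A relation supported on this set gives an element in the kernel of $Y\otimes\Zp\to O_v^{(1)}$. This map is injective modulo $p$ and its target is torsion free. Hence it is injective.
\end{proof}

\subsection{Modules over the group algebra} Set $\Omega=\Fp[[\G]]$. This ring is a domain, and remains so after any finite extension of $\Fp$. Let $Q$ be its fraction field. For a compact $\Omega$-module $X$ and a finite subextension $F$, let $X_F$ denote the coinvariants under $\Gal(L/F)$. Given a $\Zp$-extension $K_\infty\subset L$, we write
$$d(F):=[F:F\cap K_\infty].$$
Thus $d(F)=o([F:K])$ as $F$ exhausts $L$, while $d(F)=1$ for $F\subset K_\infty$.

\begin{lem}\label{lemOmega}
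\begin{enumerate}
\item A non zero $\theta\in\Omega$ has non zero image in $\Fp[[\Gal(K_\infty/K)]]$ for general $K_\infty$.
\item If $X$ is finitely generated, then for general $K_\infty$
$$\dim_{\Fp}X_F=\rk_\Omega(X)\,[F:K]+O(d(F)).$$
\item If $w\notin\Sigma$, then for general $K_\infty$ the number of places of $F$ above $w$ is $O(d(F))$.
\end{enumerate}
\end{lem}

\begin{proof} (i) Non vanishing is detected in a finite layer, so the condition is open. For density, fix a surjection $g_0:\G\to\Zp$ and an integer $n\ge1$. We may replace $\G$ by a quotient $\Zp^e$ through which $g_0$ factors and in which $\theta\ne0$. We use induction on $e$, the case $e=1$ being clear.

For primitive $\gamma\in\Zp^e$, the element $\gamma-1$ is prime in the factorial ring $\Fp[[\Zp^e]]$, and different lines give different primes. Only finitely many of these divide $\theta$. We can thus choose $\gamma$ such that $\gamma-1$ does not divide $\theta$ and $\gamma$ is congruent modulo $p^n$ to a primitive element of $\ker g_0$. Modify $g_0$ by a multiple of $p^n$ so that it kills $\gamma$, and pass to $\Zp^e/\langle\gamma\rangle$.

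(ii) Let $r$ be the rank. There are maps $\Omega^r\to X$ and $X\to\Omega^r$ whose cokernels are killed by some $\theta\ne0$. We may therefore assume that $X=\Omega/\theta$. For $K_\infty$ as in (i), the dimension of $X_{F\cap K_\infty}$ is bounded. By Nakayama's lemma, it bounds the number of generators of $X_F$ over $\Fp[\Gal(F/F\cap K_\infty)]$.

(iii) Apply (ii) to $\Omega/(\gamma-1)$, where $\gamma\ne1$ lies in the decomposition group at $w$.
\end{proof}

\begin{lem}\label{lemMF} Let $N$ be a finite multiplicity free $\Fp$-representation of a group. Every subrepresentation of $N\otimes Q$ has the form $N_1\otimes Q$ for a subrepresentation $N_1\subset N$.
\end{lem}

\begin{proof} Let $V_i$ be the Jordan--H\"older factors of $N$. Their endomorphism rings are finite fields, and these remain fields after tensoring with $Q$. Hence the $V_i\otimes Q$ are simple and pairwise non isomorphic. In the image of the group algebra in $\mathrm{End}(N)$, lift the central idempotents attached to the $V_i$ to orthogonal idempotents $e_i$ with sum $1$. Then $\dim e_iN=\dim V_i$. For a subrepresentation $W$, the dimension of $e_iW$ is either $\dim V_i$ or $0$. Thus $W$ is the sum of some of the $e_iN\otimes Q$.
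\end{proof}

\section{Preliminaries part II: Selmer groups of isogenies}\label{secII}

\subsection{Duality and heights}\label{secdual} Condition (a) implies that $A$ is ordinary over $K$. Conditions (a), (b) and (c) are invariant under isogeny, by the Brauer--Nesbitt theorem in the case of (b). They therefore hold for the dual $A^t$ too. From now on $A$ may be any member of the isogeny class, and $\varphi:A\to B$ is an isogeny of $p$-power degree with kernel $G$. The identity component $G^0$ of $G$ over $K$ is of multiplicative type. We set $G^{et}=G/G^0$.

For a finite separable $F/K$ and a place $w$ of $F$, let $\K_w$ be the kernel of $H^1(F_w,G)\to H^1(F_w,A)$. It is isomorphic to $B(F_w)/\varphi A(F_w)$. The Selmer group $\Sel_\varphi(F)$ consists of the classes of $H^1(F,G)$ which lie in every $\K_w$. We set
$$s_F(\varphi):=\log_p\#\Sel_\varphi(F).$$
We use the following known results, all of which include the $p$-part.

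\begin{itemize}
\item[(D1)] The group $\Sel_\varphi(F)$ is finite \cite{Mi1}. The quotients of $\Sha(A/F)[p^\infty]$ and $\Sha(A^t/F)[p^\infty]$ by their divisible subgroups are dual, functorially in $A$ \cite{GA}.
\item[(D2)] The groups $H^1(F_w,A)$ and $A^t(F_w)$ are dual, and the groups $\K_w$ for $\varphi$ and $\varphi^t$ are exact annihilators under cup product (\cite{Mi2} III.6, III.7). If $\Phi_w$ is the component group, then $H^1(F_w^{ur}/F_w,A(F_w^{ur}))=H^1(k_w,\Phi_w)$ (\cite{Mi2} I.3.8). On an open curve $V$ of good reduction, $H^1(V,G)$ is the group of classes lying in $\K_w$ for all $w\in V$ \cite{Ce}.
\item[(D3)] For $G$ finite flat over an open curve $V$, the groups $H^2_c(V,G)$ and $H^1(V,G^\vee)$ are dual, compatibly with the local pairings (\cite{Mi2} III.8, \cite{DH}).
\item[(D4)] We have $c_w(A)=c_w(A^t)$, since Grothendieck's pairing is perfect \cite{Su}. We also have $\deg\omega_A=\deg\omega_{A^t}\ge0$. This is proved in \cite{MB} in the semi-stable case. The general case follows because base change conductors are non negative and invariant under duality \cite{OS}.
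\end{itemize}
For elliptic curves the equalities in (D4) are trivial.

\begin{lem}\label{lemmin} The function $h$ has a minimum on the isogeny class of $A$. It is attained on a quotient of $A$ by a subgroup of $p$-power order.
\end{lem}

\begin{proof} The function $h$ is integer valued and invariant under isogenies of degree prime to $p$. It suffices to bound it from below. For an elliptic curve $B$ we have $c_w(B)\le\max(4,12\deg\omega_B)$, and we are done.

In general, choose a finite separable $K'/K$ over which the isogeny class is semi-stable. By (c), the Tamagawa numbers at $\Sigma$ do not decrease over $K'$, while the height is multiplied by at most $[K':K]$. For semi-stable Abelian varieties of fixed dimension over $K'$, the product of the Tamagawa numbers is $O_\epsilon(q^{\epsilon\deg\omega})$ for every $\epsilon>0$ \cite{HP}. The bound follows.
\end{proof}

\subsection{The formula of Cassels} Let $q_F$ be the order of the constant field of $F$, and set
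$$h_F(A):=\log_p(q_F)\deg\omega_{A_F}-\sum_{w}\mathrm{ord}_p\,c_w(A_F),$$
where the sum is over all places of $F$. If $\varphi$ is separable, it is a local isomorphism on $F_w$-points. Comparing Haar measures then gives
\begin{equation}\label{eqlocal}
\frac{\#\K_w}{\#G(F_w)}=\#\mathrm{Coker}(\mathrm{Lie}\,\varphi)\cdot\frac{c_w(B_F)}{c_w(A_F)},
\end{equation}
where $\mathrm{Lie}\,\varphi$ is taken on the N\'eron models over $O_w$.

\begin{prop}\label{propcassels} For every $\varphi$, separable or not,
$$\big(s_F(\varphi)-\log_p\#G(F)\big)-\big(s_F(\varphi^t)-\log_p\#G^\vee(F)\big)=h_F(A)-h_F(B).$$
\end{prop}

\begin{proof} We first check that the left hand side is additive under composition. Let $D_A$ be the divisible part of $\Sha(A/F)[p^\infty]$ and let $Z_A$ be the finite quotient. Since $D_A\to D_B$ is onto,
$$\frac{\#\Sel_\varphi(F)}{\#G(F)}=\frac{\#(B(F)/\varphi A(F))}{\#A(F)[\varphi]}\cdot\#D_A[\varphi]\cdot\#Z_A[\varphi].$$
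The first two factors are multiplicative in $\varphi$. By (D1), $Z_{B^t}[\varphi^t]$ is dual to $Z_B/\varphi Z_A$. Hence $\#Z_A[\varphi]/\#Z_{B^t}[\varphi^t]=\#Z_A/\#Z_B$ is multiplicative as well.

Both sides of the formula change sign under duality, by (D4). Since $G^0$ is of multiplicative type, we are reduced to the case where $G$ is \'etale and killed by $p$. Then $G^\vee(F)=0$.

Choose an affine open curve $V$ on which $A$ has good reduction and $\varphi$ is \'etale. By (D2) and (D3), there is an exact sequence
\begin{multline*}
0\to G(F)\to\bigoplus_{w\notin V}G(F_w)\to H^1_c(V,G)\to\Sel_\varphi(F)\\
\to\bigoplus_{w\notin V}\K_w\to H^2_c(V,G)\to\Sel_{\varphi^t}(F)^\vee\to0.
\end{multline*}
Over $\overline{\mathbb F}_q$, the compactly supported cohomology of $G$ is finite and concentrated in degree $1$. Hence $H^1_c(V,G)$ and $H^2_c(V,G)$ have the same order. We conclude by (\ref{eqlocal}), since the product of the orders of the cokernels of $\mathrm{Lie}\,\varphi$ is $q_F^{\deg\omega_{A_F}-\deg\omega_{B_F}}$.
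\end{proof}

Fix a finite set $T$ of places of $K$ containing $v$, $\Sigma$ and the bad places. We take it large enough for $U:=C-T$ to have trivial Picard group. Let $\widetilde L$ be the maximal pro-$p$ extension of $K$ which is unramified outside $v$ and splits completely at $\Sigma$. From now on $F$ is a finite Galois subextension of $\widetilde L/K$, and $n(F)$ is the number of its places above $T-\Sigma$. Implied constants do not depend on $F$.

\begin{cor}\label{corcassels} We have $s_F(\varphi)-s_F(\varphi^t)=[F:K]\,(h(A)-h(B))+O(n(F))$.
\end{cor}

\begin{proof} The formation of $\omega_A$ commutes with base change to $F$, because $A$ is semi-stable at the only ramified place. Each place of $\Sigma$ contributes its Tamagawa number $[F:K]$ times. At the other places above $T$, the ratio $c_w(B_F)/c_w(A_F)$ and its inverse are bounded. This is clear at the unramified ones. Above $v$, the component groups have at most $\dim A$ generators, and the kernel and cokernel of $\varphi$ on them are killed by $\deg\varphi$.
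\end{proof}

\begin{lem}\label{lemelem}
\begin{enumerate}
\item If $\varphi=\varphi_2\varphi_1$, then $s_F(\varphi_1)-O(1)\le s_F(\varphi)\le s_F(\varphi_1)+s_F(\varphi_2)$.
\item If $\varphi_1$ has kernel $G[p]$, then $s_F(\varphi)=O(s_F(\varphi_1)+1)$.
\end{enumerate}
\end{lem}

\begin{proof} (i) Use the exact sequence $(\ker\varphi_2)(F)\to\Sel_{\varphi_1}\to\Sel_\varphi\to\Sel_{\varphi_2}$.

(ii) The kernel of $H^1(F,pG)\to H^1(F,G)$ has bounded order. A subgroup of bounded index of $\Sel_\varphi(F)[p]$ therefore dies in $H^1(F,pG)$, and so comes from $\Sel_{\varphi_1}(F)$. Finally, $\Sel_\varphi(F)$ has bounded exponent.
\end{proof}

\subsection{Rigidified Selmer groups} For $w|v$, let $\K_w^0$ be the kernel of $H^1(F_w,G)\to H^1(F_w,G^{et})$.

\begin{lem}\label{lemord} The group $\K_w\cap\K^0_w$ has bounded index in both $\K_w$ and $\K_w^0$.
\end{lem}

\begin{proof} Suppose first that $\varphi$ is separable. Then $\ker\varphi^t$ is infinitesimal, so an iterated Verschiebung $B^{(p^n)}\to B$ factors through $\varphi$. By (a), this Verschiebung is \'etale on the N\'eron models above $v$. Hence so is $\varphi$, and $\K_w$ has bounded order by (\ref{eqlocal}).

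In general, write $\varphi=\varphi_2\varphi_1$ with $\ker\varphi_1=G^0$. The quotient $\K_w/(\K_w\cap\K^0_w)$ is the cokernel of $\varphi_2$ on $F_w$-points. The quotient $\K_w^0/(\K_w\cap\K^0_w)$ is $H^1(F_w,A)[\varphi_1]$, which by (D2) is dual to the cokernel of $\varphi_1^t$ on $F_w$-points. Both $\varphi_2$ and $\varphi_1^t$ are separable.
\end{proof}

For $w\in T-\{v\}$, let $K_w^\infty$ be $K_w$ if $w\in\Sigma$, and the unramified $\Zp$-extension of $K_w$ otherwise. It contains the completions of $F$ above $w$. Let $U_F$ be the \'etale covering of $U$ defined by $F$. We view $G$ as a finite flat group over $U$.

\begin{defn} Let $S_\varphi(F)$ be the group of isomorphism classes of pairs $(P,z)$ of the following kind.
\begin{itemize}
\item[-] $P$ is a $G$-torsor over $U_F$ whose image in $H^1(K_w^\infty,A)$ is trivial at every place above every $w\in T-\{v\}$.
\item[-] $z$ is a point of $P^{et}:=P/G^0$ with values in $F\otimes_KK_v$.
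\end{itemize}
For infinite extensions we take the direct limit. We set
$$X_\varphi:=S_\varphi(L)^\vee,\qquad\N_\varphi:=\varprojlim_{F\subset L}S_\varphi(F),$$
where the inverse limit is taken along norms. The elements of $\N_\varphi$ are called \emph{universal norms}.
\end{defn}

\begin{lem}\label{lemS}
\begin{enumerate}
\item For $F\subset F'$ we have $S_\varphi(F)=S_\varphi(F')^{\Gal(F'/F)}$.
\item We have $\log_p\#S_\varphi(F)=s_F(\varphi)+O(n(F))$.
\item Let $K_\infty\subset L$ be such that no place of $T-\Sigma$ splits completely in it. Let $L'\subset\widetilde L$ be a $p$-adic Lie extension of $K$ containing $K_\infty$. Then $S_\varphi(L')^\vee$ and $\Sel_\varphi(L')^\vee$ are isomorphic up to modules which are finitely generated over $\Zp[[\Gal(L'/K_\infty)]]$. For $L'=K_\infty$, they are isomorphic up to finite modules.
\end{enumerate}
\end{lem}

\begin{proof} (i) Since $G(F)$ injects into $G^{et}(F\otimes K_v)$, the pairs $(P,z)$ have no non trivial automorphism. An invariant class therefore carries a unique descent datum. The local conditions do not depend on $F$.

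(ii) The kernel of $S_\varphi(F)\to H^1(U_F,G)$ is a quotient of $\bigoplus_{w|v}G^{et}(F_w)$. The image is defined by local conditions. Above $\Sigma$ the condition is $\K_w$, and above $v$ it is $\K_w^0$. At the remaining places above $T$ it contains $\K_w$, with a quotient contained in $H^1(k_w,\Phi_w)$ by (D2). We conclude by Lem. \ref{lemord}.

(iii) Pass to the limit in the proof of (ii). Each error term is a subquotient of a finite sum of modules induced from finite modules over decomposition groups above $T-\Sigma$. The field $K_\infty$ has finitely many such places, and $\Zp[[\Gal(L'/K_\infty)]]$ is Noetherian.
\end{proof}

\begin{prop}\label{proprank} Assume that $G$ is killed by $p$.
\begin{enumerate}
\item The $\Omega$-module $X_\varphi$ is finitely generated. For general $K_\infty$ and $F\subset L$,
$$s_F(\varphi)=\rk_\Omega(X_\varphi)\,[F:K]+O(d(F)).$$
\item We have $\rk_\Omega X_\varphi-\rk_\Omega X_{\varphi^t}=h(A)-h(B)$.
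\item The $\Omega$-module $\N_\varphi$ is torsion free. It is non zero if and only if $\rk_\Omega X_\varphi>0$.
\end{enumerate}
\end{prop}

\begin{proof} By Lem. \ref{lemS} (i), $(X_\varphi)_F$ is dual to the finite group $S_\varphi(F)$. Statement (i) follows from Nakayama's lemma, Lem. \ref{lemS} (ii) and Lem. \ref{lemOmega}. Statement (ii) then follows from Cor. \ref{corcassels}.

Up to the involution $\gamma\mapsto\gamma^{-1}$, we have $S_\varphi(F)=\Hom_\Omega(X_\varphi,\Fp[\Gal(F/K)])$, and the norms correspond to the projections of group rings. Hence $\N_\varphi\simeq\Hom_\Omega(X_\varphi,\Omega)$, which gives (iii).
\end{proof}

\section{D\'evissage of universal norms}\label{secdev}

The purpose of this section is to prove the following statement. For $H\subset G$, let $\varphi_H$ denote the isogeny $A\to A/H$.

\begin{prop}\label{propdev} Assume that $G$ is killed by $p$ and that $\N_\varphi$ and $\N_{\varphi^t}$ are both non zero. Then $\N_{\varphi_H}\ne0$ for some proper subgroup $H$ of $G$.
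\end{prop}

\subsection{Torsors over the separable closure}\label{sectors} Fix separable closures $K^s\subset K_v^s$ and set $\U=K^{s\times}/p$, written additively. Since $K_v^s/K^s$ is separable,
\begin{equation}\label{eqinj}
\U\hookrightarrow K_v^{s\times}/p.
\end{equation}

In this subsection $G$ is any finite commutative $K$-group killed by $p$, with $G^0$ of multiplicative type. Consider the Galois modules
$$M=\Hom_{K^s}(\mu_p,G^0),\qquad N=G^{et}(K^s).$$
We have $H^1(K^s,G^0)=M\otimes\U$. Taking the classes of the fibers of $G\to G^{et}$ gives a homomorphism $\delta:N\to M\otimes\U$. If $P$ is a $G$-torsor over $K$ and $z\in P^{et}(K^s)$, let $\eta(z)\in M\otimes\U$ be the class of the fiber of $P$ at $z$. For $n\in N$ and $\sigma\in\Gal(K^s/K)$,
\begin{equation}\label{eqeta}
\eta(z+n)=\eta(z)+\delta(n),\qquad\eta(\sigma z)=\sigma\eta(z).
\end{equation}

\begin{lem}\label{lemsplit}
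\begin{enumerate}
\item If $z$ is $K$-rational and $\eta(z)=0$, then $P$ has a unique $K$-point above $z$.
\item Let $M_1\subset M$ and $N_1\subset N$ be Galois submodules with $\delta(N_1)\subset M_1\otimes\U$. They are the modules attached to a subgroup $H\subset G$. If $\delta=0$, then $G\to G^{et}$ has a unique section.
\end{enumerate}
\end{lem}

\begin{proof} A trivial torsor under an infinitesimal group over $K^s$ has exactly one $K^s$-point. This gives (i). In (ii), taking a subquotient reduces us to the case $M_1=0$, $N_1=N$. Then $G(K^s)\to N$ is a Galois equivariant bijection, whose inverse is the required section.
\end{proof}

\subsection{The height of two universal norms} We return to the situation of Prop. \ref{propdev}. Choose non zero elements $x\in\N_\varphi$ and $y\in\N_{\varphi^t}$.

We may assume that all their components lie in the groups $\K_w$ above $T-\{v\}$. This is automatic above $\Sigma$. Let $w$ be one of the other places and let $\gamma_w\in\G$ be its Frobenius. For a suitable $e\ge1$, the element $\gamma_w^e-1$ kills the groups $H^1(k_{w'},\Phi_w)$ at all places $w'|w$ of all layers. It is non zero by Lem. \ref{lemCFT} (ii). Multiplying $x$ and $y$ by such elements keeps them non zero, by Prop. \ref{proprank} (iii).

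Let $\kappa:\Gal(K^s/K)\to\G\subset\Omega^\times$ be the tautological character. Fix a finite $F\subset L$ and set
$$R=\Fp[\Gal(F/K)],\qquad\bG=G\otimes R(\kappa),\qquad\mu_R=\mu_p\otimes R.$$
Then $\bG$ is the Weil restriction of $G$ from $U_F$ to $U$, and norms correspond to projections of group rings. We view the component $x_F$ as a $\bG$-torsor $P$ over $U$ together with a point $z\in P^{et}(K_v)$.

The coefficient of the identity in $R$ identifies $\mathcal Hom_R(\bG,\mu_R)$ with the Cartier dual of $\bG$, which is the Weil restriction of $G^\vee$. Twisting $\mu_R\oplus\bG$ by $y_F$ thus gives an extension of $R$-module schemes over $U$:
$$0\to\mu_R\to\bE\to\bG\to0.$$
The torsor underlying $y_F$ is the torsor of $R$-linear retractions $\bE\to\mu_R$. The \'etale quotient of $G^\vee$ is the dual of $G^0$, so the rigidification of $y_F$ is an $R$-linear retraction
$$\pi:\bE^0\to\mu_R\quad\hbox{over }K_v.$$

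The obstruction to lifting $P$ to an $\bE$-torsor is, up to sign, the cup product of $x_F$ and $y_F$. It vanishes at $T-\{v\}$ by (D2), applied to each Galois conjugate of $x_F$. It vanishes at $v$ because $z$ reduces $P$ to $\bG^0$, over which $\pi$ splits $\bE$. Since $\Pic(U)=0$, the group $H^2(U,\mu_p)$ injects into $\bigoplus_{w\in T}\mathrm{Br}(K_w)$. Hence $P$ has a lifting $\widetilde P$ over $U$.

The fiber of $\widetilde P$ at $z$ is an $\bE^0$-torsor over $K_v$. Pushing it out by $\pi$ gives an element
$$\Theta\in H^1(K_v,\mu_R)=(K_v^\times/p)\otimes R.$$

\begin{lem}\label{lemheight} There is a finite subgroup $W\subset K_v^\times/p$, independent of $F$, such that $\Theta\in W\otimes R$.
\end{lem}

\begin{proof} Let $W$ be the kernel of the reciprocity map from $K_v^\times/p$ to the quotient of $\G/p$ by the Frobenius elements at $T-\{v\}$. It is finite by Lem. \ref{lemCFT} (i). Let $K'\subset L$ be an extension of degree $p$ which splits at $T-\{v\}$. We have to show that the symbol of $\Theta$ at $v$ is zero in $\Gal(K'/K)\otimes R$.

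Push $x_{FK'}$ forward along the diagonal map
$$\Fp[\Gal(FK'/K)]\to R\otimes\Fp[\Gal(K'/K)].$$
This gives a $\bG$-torsor $P'$ over $U_{K'}$, rigidified above $v$, whose norm is $(P,z)$. The diagonal map lifts to the integral group rings, so it is induced by a homomorphism between Weil restrictions of $A$. Hence $P'$ satisfies the Kummer conditions above $T-\{v\}$.

As before, $P'$ lifts to $\bE$ over each completion above $T$. At the other places it lifts over the ring of integers. By the Hasse principle for the Brauer group, it has a lifting $\widetilde P'$ over $K'$. The norm of $\widetilde P'$ is a lifting of $P$ over $K$. It is therefore the twist of $\widetilde P$ by some $u\in(K^\times/p)\otimes R$. We compute the local symbols of $u$ in $\Gal(K'/K)\otimes R$.
\begin{itemize}
\item[-] At $w\in T-\{v\}$ the symbol is zero, since $w$ splits.
\item[-] At $w\notin T$, the lifting $\widetilde P'$ differs from an integral one by an element of $((K'\otimes K_w)^\times/p)\otimes R$, and $\widetilde P$ is integral. Thus $u$ is a norm up to a unit. Its symbol is zero, since $w$ is unramified.
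\item[-] At $v$, taking the fiber at the rigidification and pushing out by $\pi$ both commute with norms. Thus $\Theta+u$ is a norm.
\end{itemize}
By the reciprocity law, the symbol of $u$ at $v$ is zero. The same is then true of $\Theta$.
\end{proof}

\subsection{The conjugates of the height}

\begin{proof}[Proof of Prop. \ref{propdev}] Let $M$, $N$ and $\delta$ be attached to $G$ as in Sect. \ref{sectors}. By (b) for $A$ and $A^t$, both $M$ and $N$ are multiplicity free.

\emph{Step 1. A quadratic relation.} The data $z$ and $\pi$ are points of finite \'etale $K$-schemes. They are therefore defined over $K^s$. They give cocycles on $\Gal(K^s/K)$:
$$a(\sigma)=\sigma z-z\in N\otimes R(\kappa),\qquad b(\sigma)=\sigma\pi-\pi\in M^\vee\otimes R(\kappa^{-1}).$$
Both vanish on the decomposition group at $v$.

Let $\eta$ and $\widetilde\eta$ be the classes over $K^s$ of the fibers of $P$ and $\widetilde P$ at $z$. Let $\widetilde\delta$ be the homomorphism of Sect. \ref{sectors} for $\bE$, and set
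$$\zeta:=\pi\circ\widetilde\delta:N\otimes R\to\U\otimes R.$$
The elements $\pi(\widetilde\eta)\in\U\otimes R$ and $\Theta$ have the same image over $K_v^s$. By (\ref{eqinj}) and Lem. \ref{lemheight}, the coefficients of $\pi(\widetilde\eta)$ lie in a finite subgroup of $\U$ which is independent of $F$. Choose a finite Galois extension $K_1/K$ such that $\Gal(K^s/K_1)$ acts trivially on this subgroup, on $M$ and on $N$.

Set $\Delta=\Gal(K^s/K_1L)$. For $\sigma\in\Delta$, formula (\ref{eqeta}) gives
$$\pi(\widetilde\eta)=(\sigma\pi)(\sigma\widetilde\eta)=(\pi+b(\sigma))\big(\widetilde\eta+\widetilde\delta a(\sigma)\big),$$
that is,
\begin{equation}\label{eqquad}
b(\sigma)(\eta)+b(\sigma)(\delta a(\sigma))+\zeta(a(\sigma))=0.
\end{equation}

The objects $a$, $b$, $\eta$ and $\zeta$ do not involve $\widetilde P$, and they are compatible as $F$ varies. We keep the same letters for their limits. Relation (\ref{eqquad}) then holds in $\widehat\U:=\varprojlim\,\U\otimes R$. A basis of $\U$ embeds $\widehat\U$ into a product of copies of $\Omega$, so $\widehat\U$ is torsion free over $\Omega$.

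\emph{Step 2. Separation of the terms.} The group $\Delta$ is normal and acts trivially on the coefficients of $a$ and $b$. For $\sigma\in\Delta$ and $\tau\in\Gal(K^s/K)$ we thus have
\begin{equation}\label{eqconj}
a(\tau\sigma\tau^{-1})=\tau a(\sigma),\qquad b(\tau\sigma\tau^{-1})=\tau b(\sigma).
\end{equation}
Take $\tau\in\Gal(K^s/K_1)$ and apply (\ref{eqquad}) to $\tau\sigma\tau^{-1}$. We find
$$\kappa(\tau)^{-1}\,b(\sigma)(\eta)+b(\sigma)(\delta a(\sigma))+\kappa(\tau)\,\zeta(a(\sigma))=0.$$
Here $\kappa(\tau)$ takes infinitely many values in the domain $\Omega$. A Vandermonde determinant shows that each term vanishes. In particular,
\begin{equation}\label{eqsep}
b(\sigma)(\eta)=0,\qquad\zeta(a(\sigma))=0\qquad(\sigma\in\Delta).
\end{equation}

\emph{Step 3. The subgroup $H$.} By (\ref{eqconj}), the $Q$-spans of $a(\Delta)$ and $b(\Delta)$ are Galois stable. By Lem. \ref{lemMF}, they have the form $N_1\otimes Q$ and $M_1^\perp\otimes Q$, for Galois submodules $N_1\subset N$ and $M_1\subset M$.

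We claim that $a$ takes its values in $N_1\otimes\Omega$ on the whole of $\Gal(K^s/K)$. Its image $\overline a$ modulo $N_1$ is a cocycle on $\Gal(K_1L/K)$. Choose $\tau$ in the decomposition group at $v$ which fixes $K_1$ and satisfies $\kappa(\tau)\ne1$. Then $\tau$ is central in $\Gal(K_1L/K)$ and $\overline a(\tau)=0$. For every $\sigma$,
$$\overline a(\sigma)=\overline a(\sigma\tau)=\overline a(\tau\sigma)=\kappa(\tau)\,\overline a(\sigma).$$
Hence $\overline a=0$. The same argument shows that $b$ takes all its values in $M_1^\perp\otimes\Omega$.

By (\ref{eqsep}) we have $\eta\in M_1\otimes\widehat\U$. Thus $\delta a(\sigma)=\sigma\eta-\eta$ lies in $M_1\otimes\widehat\U$ for $\sigma\in\Delta$, and it follows that $\delta(N_1)\subset M_1\otimes\U$. Let $H\subset G$ be the subgroup given by Lem. \ref{lemsplit} (ii).

Push $P$ forward to $(G/H)\otimes R(\kappa)$. The image of $z$ is $K$-rational since $\overline a=0$, and its fiber has class zero. By Lem. \ref{lemsplit} (i), there is a unique $K$-point above it. This point extends over $U$, because the torsor is finite and $U$ is normal. Its inverse image in $P$ is a reduction of $(P,z)$ to $H\otimes R(\kappa)$.

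By uniqueness, these reductions are compatible as $F$ varies. They satisfy the local conditions, which depend only on the associated $A$-torsors. Thus $x$ comes from $\N_{\varphi_H}$, and this module is non zero.

\emph{Step 4. The subgroup $H$ is proper.} Suppose that $M_1=M$ and $N_1=N$. Then $b=0$ by Step 3, and $\zeta=0$ by (\ref{eqsep}). For each $F$, the equality $b=0$ says that $\pi$ is defined over $K$. The pushout of $\bE$ by $\pi$ is then an extension of $\bG^{et}$ by $\mu_R$ over $K$, whose associated homomorphism is $\zeta$. By Lem. \ref{lemsplit} (ii) it has a unique splitting, which is $R$-linear by uniqueness.

Hence $\pi$ extends to a retraction $\bE\to\mu_R$ over $K$, and thus over $U$. This trivializes $y_F$ together with its rigidification. We get $y=0$, a contradiction.
\end{proof}

\section{The vanishing theorem}\label{secvan}

\subsection{Isogenies which do not lower the height}

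\begin{thm}\label{thmvan} Assume that $h(A/H)\ge h(A)$ for every subgroup $H$ of $\ker\varphi$. Then for general $K_\infty$ and $F\subset L$, we have $s_F(\varphi)=O(d(F))$.
\end{thm}

\begin{proof} By Lem. \ref{lemelem} (ii), we may assume that $\ker\varphi$ is killed by $p$. By Prop. \ref{proprank} (i) and (iii), it suffices to show that $\N_\varphi=0$.

Suppose not. Choose $G\subset\ker\varphi$ minimal with $\N_{\varphi_G}\ne0$. By Prop. \ref{proprank} (ii) and the assumption,
$$\rk_\Omega X_{\varphi_G^t}=\rk_\Omega X_{\varphi_G}+h(A/G)-h(A)>0.$$
Thus $\N_{\varphi_G^t}\ne0$, and Prop. \ref{propdev} contradicts the minimality of $G$.
\end{proof}

\subsection{The $\mu$-invariant}\label{secproofs}

\begin{proof}[Proof of Thm. \ref{thmA}] Choose $H\subset A[p^m]$ minimizing $h(A/H)$, and write $p^m=\psi\varphi_H$. The isogeny $\psi$ satisfies the assumption of Thm. \ref{thmvan}. So does $\varphi_H^t$, by (D4), since its intermediate quotients are the $(A/H')^t$ with $H'\subset H$. For general $K_\infty$, Lem. \ref{lemelem} (i), Cor. \ref{corcassels} and Lem. \ref{lemOmega} (iii) now give
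\begin{equation}\label{eqfinal}
s_F(p^m)=s_F(\varphi_H)+O(d(F))=[F:K]\,(h(A)-h(A/H))+O(d(F)).
\end{equation}
Since $d(F)=o([F:K])$, this proves the first assertion. The second one follows from Lem. \ref{lemmin}.
\end{proof}

For the curve in (\ref{eqexample}), write $E=E_0^{(p^n)}$ with $j(E_0)\notin K^p$. The curves related to $E$ by isogenies of $p$-power degree are the $E_0^{(p^i)}$, $i\ge0$. By semi-stability their heights are $p^ih(E_0)$, and the formula follows.

\begin{proof}[Proof of Thm. \ref{thmB}] Choose $\varphi:A\to A_0$ of $p$-power degree with $h(A_0)=h_{min}$, and set $\mu=h(A)-h_{min}$. Thm. \ref{thmvan} applies to multiplication by $p$ on $A_0$ and on $A_0^t$. Let $K_\infty=\bigcup K_n$ be general for these two isogenies, and such that no place of $T-\Sigma$ splits completely in it.

By Lem. \ref{lemelem}, every isogeny of $p$-power degree with source $A_0$ or $A_0^t$ has bounded Selmer groups over the $K_n$. The argument giving (\ref{eqfinal}) therefore applies to this one $K_\infty$ for all $m$ with $\ker\varphi\subset A[p^m]$. With Lem. \ref{lemS} (ii), it yields
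$$\log_p\#S_{p^m}(K_n)=\mu p^n+O(1).$$
By Lem. \ref{lemS} (i), the Iwasawa module $S_{p^m}(K_\infty)^\vee$ is thus finitely generated, with $\mu$-invariant $\mu$.

By Lem. \ref{lemS} (iii) and the finiteness of $A(K_\infty)[p^\infty]/p^m$, this module agrees with $X(A/K_\infty)/p^m$ up to finite modules. Hence $X(A/K_\infty)$ is finitely generated, and its quotient by $p^m$ has $\mu$-invariant $\mu$ for all large $m$. By the structure theory of Iwasawa modules, it is torsion with $\mu$-invariant $\mu$.
\end{proof}

\subsection{Two consequences} We keep $K_\infty$ and $A_0$ as in the last proof. Let $A^{[n]}$ be an Abelian variety over $K$ such that $\mathrm{Res}_{K_n/K}A$ is isogenous to $A^{[n]}\times\mathrm{Res}_{K_{n-1}/K}A$.

\begin{cor}\label{corBSD} The rank of $A(K_n)$ and the dimension of $\Sha(A_0/K_n)[p]$ are bounded. For large $n$, the variety $A^{[n]}$ has rank zero and satisfies the conjecture of Birch and Swinnerton-Dyer. In particular, $L(A,\chi,1)\ne0$ for all but finitely many characters $\chi$ of finite order of $\Gal(K_\infty/K)$.
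\end{cor}

\begin{proof} The groups $\Sel_p(A_0/K_n)$ have bounded order, which gives the first assertion. It also shows that the corank of $\Sel_{p^\infty}(A/K_n)$ is bounded, hence eventually constant. Thus $\Sel_{p^\infty}(A^{[n]}/K)$ is finite for large $n$. By the main theorem of \cite{KT}, an Abelian variety over $K$ with finite $\Sha[p^\infty]$ satisfies the full conjecture. Finally, $L(A^{[n]},s)$ is the product of the $L(A,\chi,s)$ for $\chi$ of order $p^n$.
\end{proof}

\begin{cor}\label{corMHG} Let $L'\subset\widetilde L$ be a $p$-adic Lie extension of $K$ containing $K_\infty$, and set $\mathcal H=\Gal(L'/K_\infty)$. Then $X(A_0/L')$ and $X(A/L')/X(A/L')[p^\infty]$ are finitely generated over $\Zp[[\mathcal H]]$.
\end{cor}

\begin{proof} For $A_0$, the group $S_p(L')^{\mathcal H}=S_p(K_\infty)$ is finite. Nakayama's lemma and Lem. \ref{lemS} (iii) show that $X(A_0/L')/p$, hence $X(A_0/L')$, is finitely generated over $\Zp[[\mathcal H]]$. An isogeny $A_0\to A$ gives a map $X(A/L')\to X(A_0/L')$ whose kernel is killed by a power of $p$. We conclude because $\Zp[[\mathcal H]]$ is Noetherian.
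\end{proof}

\section{Index of notations}

\noindent $K$, $v$, $\Sigma$, $L$, $h$, $h_{min}$, $X(A/K_\infty)$: Introduction.

\noindent $\G$, $\Omega$, $Q$, $d(F)$: Sect. \ref{secI}.

\noindent $\K_w$, $s_F$, $h_F$, $T$, $U$, $\widetilde L$, $n(F)$, $S_\varphi$, $X_\varphi$, $\N_\varphi$: Sect. \ref{secII}.

\noindent $\varphi_H$, $\U$, $M$, $N$, $\delta$, $\eta$, $\kappa$, $\bG$, $\bE$, $\pi$, $\Theta$: Sect. \ref{secdev}.

\end{document}
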